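\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symmetric Cantor sets that fail spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symmetric Cantor set need not satisfy spectral synthesis. More precisely, for every integer $b\geq 4$, the sequence $(b^{-k})$ has arbitrarily small perturbations $(r_k)$ for which the set $\{\sum \omega_k r_k : \omega_k = 0,1\}$ fails spectral synthesis, although the unperturbed set satisfies it by Herz's theorem. Reduced spectral synthesis survives all sufficiently small perturbations, but we show that it can be destroyed by one that decays faster than every exponential. The symmetric set so obtained is a set of multiplicity on which no non-zero pseudo-function can be synthesised. We give applications to smooth images of Cantor sets and to operator synthesis.
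\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed subset $E$ of the circle satisfies \emph{spectral synthesis} if every pseudo-measure supported by $E$ is a weak* limit of measures supported by $E$. Sets without this property exist by Malliavin's theorem \cite{mall}, but the known constructions build the set together with the function that witnesses the failure. It is much harder to decide the property within a prescribed family of sets. The classical test family consists of the \emph{symmetric sets}
$$E(r) = \Big\{\sum_{k=1}^{\infty}\omega_k r_k : \omega_k\in\{0,1\}\Big\}, \qquad r_k > \sum_{j>k} r_j,$$
which are obtained from an interval by repeatedly removing middle portions \cite{ks}.

The results on synthesis of symmetric sets have so far been positive. C. Herz \cite{herz} proved that the ternary Cantor set satisfies spectral synthesis, and his argument covers the set $E_b$ given by $r_k = b^{-k}$, for every integer $b\geq 3$. Y. Meyer \cite{meyer} extended this to the case where $b>2$ is a Pisot number. Synthesis also holds when $\sum (r_{k+1}/r_k)^2 < \infty$ (see R. Schneider \cite{schneider} and \cite{meyer}), and V. Vlas\'ak \cite{vlasak} has recently established it for certain random symmetric sets with $r_{k+1}/r_k$ of order $k^{-1/2}$. Whether \emph{every} symmetric set satisfies spectral synthesis is an old question which, to our knowledge, has remained open; see \cite{gm, ks, meyer} for the background.

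Symmetric sets are equally prominent in the theory of \emph{sets of uniqueness}. V. S. Shulman, I. G. Todorov and L. Turowska \cite{stt} brought the two subjects together in the notion of \emph{reduced spectral synthesis}, which requires only the pseudo-functions on $E$ to be limits of measures on $E$. This property fails in the most drastic way when $E$ supports non-zero pseudo-functions and none of them is such a limit. T. K\"orner's Helson set of multiplicity \cite{korner} is of this kind, but a symmetric set is never a Helson set.

In this paper we answer the question on symmetric sets in the negative, and show that the counterexamples occur as close as one likes to the sets of Herz. Let $b\geq 4$ be an integer. We prove that, for \emph{any} positive numbers $\tau_k$, there is a symmetric set $E(r)$ with $|r_k - b^{-k}|\leq\tau_k$ that fails spectral synthesis (Theorem \ref{th_syn}). If the $\tau_k$ are small enough, all these sets are sets of uniqueness, and so satisfy reduced spectral synthesis (Proposition \ref{p_stable}). On the other hand, there is a symmetric set with $r_k - b^{-k} = O(\gamma^{-k})$ for every $\gamma>1$ that fails reduced spectral synthesis in the drastic way just described (Theorem \ref{th_red}). In particular, a symmetric set of multiplicity need not carry any non-zero measure whose Fourier coefficients vanish at infinity.

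Our starting point is the idea, due to I. Piatetski-Shapiro \cite{ps}, K\"orner \cite{korner} and R. Kaufman \cite{kaufman}, of placing a pseudo-measure with small Fourier coefficients on a set where an average of characters is large. In those works the set is cut down until the average behaves as required. Here nothing may be cut away, and the average has to be close to $1$ on a whole set of subset sums. Moreover, this must happen in the norm of N. Varopoulos' tensor algebra \cite{var}, since the errors are to be corrected by iteration. We achieve it with a high-dimensional zonotope, and encode copies of the zonotope in remote $b$-ary digits of the numbers $r_k$.

The finite-dimensional construction occupies Section \ref{s_cube}, which follows the preliminary Section \ref{s_p}. In Section \ref{s_pert} we describe a class of perturbations of $E_b$, identify their restriction algebras and construct a pseudo-measure on each of them. The two main theorems are deduced in Section \ref{s_fail}. Section \ref{s_app} contains applications and indicates the cases that our method leaves open.

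\smallskip

Throughout, $\bb{T} = \bb{R}/\bb{Z}$ and $e(x) = \exp(2\pi\ii x)$. We write $\tn{x}$ for the distance from $x\in\bb{R}$ to $\bb{Z}$, $|\cdot|$ for the Euclidean norm and $\|\cdot\|_1$ for the norm of $\ell^1$ or $L^1$.

\section{Preliminaries}\label{s_p}

For $t\in\bb{Z}$, let $e_t(x) = e(tx)$. The Fourier algebra $A(\bb{T})$ consists of the functions $f = \sum a_t e_t$ with $\|f\|_A = \sum|a_t|<\infty$; the \emph{spectrum} of $f$ is the set $\{t : a_t\neq 0\}$. The dual $\PM$ of $A(\bb{T})$ is the space of \emph{pseudo-measures}, that is, of distributions $S$ for which the sequence $(\langle S,e_t\rangle)_{t\in\bb{Z}}$ is bounded. If this sequence vanishes at infinity, $S$ is a \emph{pseudo-function} and we write $S\in\PF$.

Let $E\subseteq\bb{T}$ be closed. We denote by $I(E)$ the ideal of functions in $A(\bb{T})$ that vanish on $E$, and by $J(E)$ the closure of the ideal of those that vanish near $E$. Then $\PM(E) = J(E)^{\perp}$ is the space of pseudo-measures supported by $E$, and $\NN(E) = I(E)^{\perp}$ is the weak* closure of the space of measures on $E$. The set $E$ satisfies \emph{spectral synthesis} if $\PM(E) = \NN(E)$, and \emph{reduced spectral synthesis} if $\PM(E)\cap\PF = \NN(E)\cap\PF$. It is a \emph{set of uniqueness} if $\PM(E)\cap\PF = \{0\}$, and a \emph{set of multiplicity} otherwise. It is a \emph{$U_1$-set} if $\NN(E)\cap\PF = \{0\}$. We will use Rajchman's theorem \cite{ks}: if, for infinitely many $t\in\bb{N}$, the set $tE$ misses a fixed non-empty open arc, then $E$ is a set of uniqueness.

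Let $\Omega = \{0,1\}^{\bb{N}}$. Suppose that $b\geq 4$ and
\begin{equation}\label{eq_close}
|r_k - b^{-k}|\leq b^{-k}/4, \qquad k\in\bb{N}.
\end{equation}
Then $r_k>\sum_{j>k}r_j$ and $\sum r_k<1$, so the map $x_r(\omega) = \sum\omega_k r_k$ is a homeomorphism from $\Omega$ onto the symmetric set $E(r)\subseteq\bb{T}$.

For a real sequence $\nph$ with $\sum\tn{\nph_k}<\infty$, set
$$v_{\nph}(\omega) = \prod_k e(\nph_k\omega_k), \qquad \omega\in\Omega.$$
Let $V$ be the space of functions $g = \sum_j a_j v_{\nph^j}$, where the sequences $\nph^j$ are finitely supported and $\sum|a_j|<\infty$, and let $\|g\|_V$ be the infimum of $\sum|a_j|$ over all such representations. This is a Banach algebra of continuous functions on $\Omega$, with $\|g\|_{\infty}\leq\|g\|_V$; it is the Varopoulos tensor product of countably many copies of $C(\{0,1\})$. Functions of finitely many binary variables are regarded as elements of $V$.

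\begin{lemma}\label{l_V}
(i) If $g$ depends on a single coordinate then $\|g\|_V = \|g\|_{\infty}$.

(ii) If $\sum\tn{\nph_k}<\infty$ then $v_{\nph}\in V$, $\|v_{\nph}\|_V = 1$ and $\|v_{\nph}-1\|_V\leq 2\pi\sum\tn{\nph_k}$.

(iii) For every $b\geq 4$ there exists $\lambda\in\bb{C}$ with $|\lambda|\leq 1$ such that $\|\lambda v_{\zeta}-1\|_V\leq 0.9$ for every sequence of the form $\zeta = (0,\dots,0,b^{-1},b^{-2},b^{-3},\dots)$.
\end{lemma}

\begin{proof}
The unit ball of $C(\{0,1\})$ is the convex hull of the unimodular functions, and (i) follows. For elements $g_k$ of norm one, $\|\prod g_k-1\|_V\leq\sum\|g_k-1\|_V$. Together with (i), this shows that the partial products of $v_{\nph}$ converge in $V$ and gives (ii).

For (iii), let $\alpha_j = \pi b^{-j}$ and $\lambda = \cos\alpha_1\exp(-\ii\sum_j\alpha_j)$. Then
$$\lambda v_{\zeta} = \cos\alpha_1\prod_{j\geq 1}\exp(\pm\ii\alpha_j),$$
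where each sign is determined by one coordinate of $\omega$. Since $|\cos\alpha_1\exp(\pm\ii\alpha_1)-1| = \sin\alpha_1$, we obtain
$$\|\lambda v_{\zeta}-1\|_V\leq\sin\frac{\pi}{b}+\frac{\pi}{b(b-1)}\cos\frac{\pi}{b}.$$
The right hand side is less than $0.893$ if $b = 4$, and less than $\sin(\pi/5)+\pi/20<0.75$ if $b\geq 5$.
\end{proof}

Since $e_t\circ x_r = v_{tr}$, the map $f\mapsto f\circ x_r$ is a contraction from $A(\bb{T})$ into $V$.

\section{Measures on finite cubes}\label{s_cube}

We write $\hat h(\xi) = \int h(x)e(-\xi\cdot x)dx$ for the Fourier transform on $\bb{R}^d$. The point of the first lemma is that the radius does not depend on the dimension. The function used in its proof is the familiar propagator of the Klein--Gordon equation, with imaginary mass.

\begin{lemma}\label{l_ball}
For every $\delta\in(0,1)$ there exists $\rho>0$ with the following property. For every $d\in\bb{N}$, there is a smooth function $h$ on $\bb{R}^d$, supported by $\{x : |x|\leq\rho\}$, such that $\hat h(0) = 1$ and $|\hat h(\xi)|\leq\delta$ whenever $|\xi|\geq 1$.
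\end{lemma}

\begin{proof}
Choose $\rho_0>0$ with $\cosh(2\pi\rho_0)\geq 1/\delta$, and consider the entire function
$$F(\zeta) = \frac{\cos\big(2\pi\rho_0\sqrt{\zeta_1^2+\dots+\zeta_d^2-1}\big)}{\cosh(2\pi\rho_0)}, \qquad \zeta\in\bb{C}^d.$$
We have $F(0) = 1$, and $|F(\xi)|\leq\delta$ if $\xi$ is real and $|\xi|\geq 1$. If $z = \sum\zeta_i^2-1$ then
$$2({\rm Im}\sqrt z)^2 = |z|-{\rm Re}\,z\leq 2|{\rm Im}\,\zeta|^2+2.$$
Hence $|F(\zeta)|$ is at most a constant multiple of $\exp(2\pi\rho_0|{\rm Im}\,\zeta|)$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{hor}, $F$ is the Fourier transform of a distribution supported by the closed ball of radius $\rho_0$. Let $h$ be its convolution with a smooth probability density supported by the unit ball, and let $\rho = \rho_0+1$.
\end{proof}

\begin{lemma}\label{l_sums}
Let $D = \{-1,0,1\}^d$ and let $M>3^d$ be an integer. Every $y\in\bb{Z}^d$ with $|y|\leq 3^d(M-3^d)/5$ has the form $\sum_{u\in D}n_u u$, where the $n_u$ are integers and $0\leq n_u\leq M$.
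\end{lemma}

\begin{proof}
Let $u$ be uniformly distributed in $D$, let $\xi$ be a unit vector and put $X = u\cdot\xi$. Then $\bb{E}X^2 = 2/3$ and $\bb{E}X^4\leq 4/3$. By H\"older's inequality,
$$\bb{E}|X|\geq(\bb{E}X^2)^{3/2}(\bb{E}X^4)^{-1/2}\geq\sqrt2/3>2/5.$$
The support function of the zonotope $Z = \{\sum_{u\in D}s_u u : 0\leq s_u\leq 1\}$ takes the value $3^d\,\bb{E}|X|/2$ at $\xi$. Thus $Z$ contains the ball of radius $3^d/5$ about the origin, and $y = \sum s_u u$ with $0\leq s_u\leq M-3^d$. The vector $y-\sum\lfloor s_u\rfloor u$ has integer coordinates of modulus at most $3^d$. It can therefore be absorbed by adding at most $3^d$ to the coefficients of the standard basis vectors and their negatives.
\end{proof}

\begin{proposition}\label{p_cube}
For every $\delta\in(0,1)$ there exist $d\in\bb{N}$ and $W\geq 1$ such that the following holds for all sufficiently large integers $B$. There are vectors $u_1,\dots,u_L\in\{-1,0,1\}^d$, where $L\leq WB$, and a complex measure $\sigma$ on $\{0,1\}^L$ such that, writing
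$$y(\omega) = (y_1(\omega),\dots,y_d(\omega)) = \sum_{k=1}^L\omega_k u_k,$$
we have:
\begin{itemize}
\item[(i)] $\int d\sigma = 1$ and $\|\sigma\|\leq W$;
\item[(ii)] $\big|\int e(\xi\cdot y)d\sigma\big|\leq\delta$ whenever $\xi\in\bb{R}^d$ and $\tn{\xi_i}\geq 1/B$ for some $i$;
\item[(iii)] $\big\|\frac1d\sum_{i=1}^d e(y_i/B)-1\big\|_V\leq\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rho$ be given by Lemma \ref{l_ball} for $\delta/2$. Choose $d$ with $\exp(14\pi\rho)\leq\delta\sqrt d$, let $h$ be the corresponding function on $\bb{R}^d$, and set $W = 7\rho+2\|h\|_1$. Let the list $u_1,\dots,u_L$ contain each element of $D$ exactly $M = \lceil 6\rho B3^{-d}\rceil$ times. For large $B$ we have $L\leq 7\rho B$ and, by Lemma \ref{l_sums}, the range of $y$ contains every integer vector of length at most $\rho B$.

Let $\nu$ be the measure on $\bb{Z}^d$ that gives mass $B^{-d}h(z/B)$ to the point $z$. By the Poisson summation formula,
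$$\int e(\xi\cdot z)d\nu(z) = \sum_{n\in\bb{Z}^d}\hat h(B(n-\xi)).$$
Since $\hat h$ decreases rapidly, the sum of the terms with $n\neq 0$ tends to zero as $B\to\infty$, uniformly for $\xi\in[-1/2,1/2]^d$. Hence $\nu(\bb{Z}^d)\to 1$, and the integral has modulus at most $\delta/2+o(1)$, uniformly over the vectors $\xi$ in (ii). Also, $\|\nu\|\to\|h\|_1$. Choose one pre-image under $y$ for each point in the support of $\nu$, and transfer the measure $\nu/\nu(\bb{Z}^d)$ to these pre-images. For large $B$, the resulting measure $\sigma$ satisfies (i) and (ii).

To prove (iii), fix $p\geq 1$ and expand
$$\frac1d\sum_{i=1}^d y_i^p = \sum_{k_1,\dots,k_p=1}^L\Big(\frac1d\sum_{i=1}^d u_{k_1,i}\cdots u_{k_p,i}\Big)\omega_{k_1}\cdots\omega_{k_p}.$$
Each monomial $\omega_{k_1}\cdots\omega_{k_p}$ has norm one in $V$. If $k_1,\dots,k_p$ are chosen independently and uniformly, then the $d$ products $u_{k_1,i}\cdots u_{k_p,i}$ are independent, have mean zero and are bounded by $1$. The expected modulus of their average is thus at most $d^{-1/2}$, and so $\|\frac1d\sum_i y_i^p\|_V\leq L^pd^{-1/2}$. Summing the exponential series, we obtain
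$$\Big\|\frac1d\sum_{i=1}^d e(y_i/B)-1\Big\|_V\leq d^{-1/2}\sum_{p\geq 1}\frac{(2\pi L/B)^p}{p!}\leq d^{-1/2}\exp(14\pi\rho)\leq\delta.$$
\end{proof}

\section{Perturbations of Cantor sets}\label{s_pert}

\subsection{Definitions}\label{ss_def}

Fix an integer $b\geq 4$ and a sequence $(\kappa_n)_{n\in\bb{N}}$ in $(0,1/4]$. We first choose constants that depend only on these data. Let $\Pi_0 = 1$. Recursively, let
$$\delta_n = \frac{2^{-n}}{50\,\Pi_{n-1}},$$
let $d_n$ and $W_n$ be given by Proposition \ref{p_cube} for $\delta_n$, with $W_n$ enlarged so that $W_n\geq n$, and let $\Pi_n = \Pi_{n-1}W_n$. Choose $R_n\in\bb{N}$ and $\eps_n>0$ so that
\begin{equation}\label{eq_const}
\Big(\cos\frac{\pi\kappa_n}{4b}\Big)^{R_n}\leq\frac{\delta_n}{W_n}, \qquad
\eps_n\leq\min\Big\{\frac{\kappa_n}{2b},\frac{\delta_n}{20W_n}\Big\}, \qquad
\eps_{n+1}\leq\frac{\eps_n}{2}.
\end{equation}
Note that $\delta_n\leq 0.01$, $\eps_n\leq 0.0005$ and $\sum_{l>n}\eps_l\leq\eps_n$. Finally, list as $\nph^1,\nph^2,\dots$ the finitely supported sequences with entries in $\bb{Z}[1/b]\cap[0,1)$, in such a way that each occurs infinitely often and $\nph^n_k = 0$ for $k>n$.

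The perturbation will be built in stages. The data of stage $n$ are:
\begin{itemize}
\item[(a)] two powers $B_n, Q_n>1$ of $b$;
\item[(b)] a finite set $P_n\subseteq\bb{N}$, vectors $(u_k)_{k\in P_n}$ and a measure $\sigma_n$ on $\{0,1\}^{P_n}$, satisfying the conclusions of Proposition \ref{p_cube} for $\delta_n$, $d_n$, $W_n$ and $B_n$;
\item[(c)] a finite set $C_n\subseteq\bb{N}$ and numbers $c_k\in Q_n^{-1}\bb{Z}$, $k\in C_n$.
\end{itemize}
From these we form the integers
$$t_{n,i} = Q_nB_n^{i-1}\ \ (1\leq i\leq d_n), \qquad T_n = t_{n,d_n}, \qquad q_n = B_nT_n,$$
and we set $T_0 = 1$. Let $m^n_{k,i}$ be equal to $B_n\nph^n_k$ if $k\leq n$, to $u_{k,i}$ if $k\in P_n$, and to zero otherwise. Define finitely supported sequences $w^n$ and $\eta^n$ by
$$w^n_k = \sum_{i=1}^{d_n}\frac{m^n_{k,i}}{B_nt_{n,i}}, \qquad
\eta^n_k = \begin{cases} c_k & \text{if } k\in C_n,\\ w^n_k & \text{if } k\notin C_n.\end{cases}$$
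We say that an integer $t$ is \emph{detected at stage $n$} if $\tn{tc_k}\geq\kappa_n$ for at least $R_n$ indices $k\in C_n$.

\begin{definition}\label{d_scheme}
The data above form a \emph{scheme} if, for all $n\in\bb{N}$:
\begin{itemize}
\item[(S1)] the sets $P_n$, $C_n$, $C_n+1$, $n\in\bb{N}$, are mutually disjoint, and all elements of $P_n\cup C_n$ exceed $n$;
\item[(S2)] $B_n\nph^n$ has integer entries, $B_n\geq 4W_n/\eps_n$, and $q_n$ divides $Q_{n+1}$;
\item[(S3)] $\sum_{k\in P_n}b^{-k}\leq\eps_n$ and $T_{n-1}\|\eta^n\|_1\leq\eps_n$;
\item[(S4)] if $t\in\bb{Z}$ is not detected at stage $n$, then
$$\sum_{k\in P_n}\tn{tb^{-k}}\leq\eps_n \qquad\text{and}\qquad \tn{t/Q_n}\leq\frac{\eps_n}{4W_n};$$
\item[(S5)] the numbers $r_k = b^{-k}+\sum_n\eta^n_k$ satisfy \eqref{eq_close}.
\end{itemize}
\end{definition}

The three groups of coordinates have different roles. The first $n$ coordinates make the characters $e_{t_{n,i}}$ imitate $v_{\nph^n}$. The coordinates in $P_n$ carry a copy of the cube from Proposition \ref{p_cube}. Those in $C_n$ will suppress the frequencies that are not aligned with this copy.

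For the rest of the section we fix a scheme; schemes are constructed in Section \ref{s_fail}. The sequences $(Q_n)$ and $(T_n)$ are strictly increasing, and $q_nw^n$ and $q_n\eta^n$ have integer entries. For each $i$ we have $\sum_k|m^n_{k,i}|\leq nB_n+|P_n|\leq 2W_nB_n$, and hence
\begin{equation}\label{eq_w}
\|w^n\|_1\leq 4W_n/Q_n.
\end{equation}

\subsection{The restriction algebra}

Let $\Lambda_N = \{t_{n,i} : n\geq N,\ 1\leq i\leq d_n\}$.

\begin{theorem}\label{th_res}
For every $N\in\bb{N}$ and every $g\in V$, there exists $f\in A(\bb{T})$ with spectrum in $\Lambda_N$ such that $f\circ x_r = g$ and $\|f\|_A\leq 21\|g\|_V$. In particular, $A(\bb{T})/I(E(r))$ is isomorphic to $V$.
\end{theorem}

\begin{proof}
Let $t = t_{n,i}$. We compute the sequence $tr$ modulo integers. Since $t$ is a power of $b$, the sequence $(tb^{-k})_k$ is congruent to a sequence $\zeta^i$ of the form in Lemma \ref{l_V} (iii). The sequences $t\eta^l$, $l<n$, have integer entries, and the numbers $tc_k$, $k\in C_n$, are integers. By (S3),
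$$\sum_{l>n}\|t\eta^l\|_1\leq\sum_{l>n}\eps_l\leq\eps_n.$$
Lastly,
$$tw^n_k = \sum_{j=1}^{d_n}m^n_{k,j}B_n^{i-j-1}.$$
Here the terms with $j<i$ are integers. The sum of the moduli of the terms with $j>i$, taken over all $k$, is at most $4W_n/B_n\leq\eps_n$. The term with $j = i$ equals $\nph^n_k$ for $k\leq n$, and $u_{k,i}/B_n$ for $k\in P_n$. Writing $y = \sum_{k\in P_n}\omega_ku_k$, we conclude that
$$e_{t_{n,i}}\circ x_r = v_{\nph^n}\,e(y_i/B_n)\,v_{\zeta^i}\,v_{\psi^i}, \qquad\text{where } \|\psi^i\|_1\leq 2\eps_n.$$

Let $\lambda$ be as in Lemma \ref{l_V} (iii) and let $f_n = \frac{\lambda}{d_n}\sum_i e_{t_{n,i}}$, so that $\|f_n\|_A\leq 1$. The functions $v_{\nph^n}$ and $e(y_i/B_n)$ have norm one in $V$. By Lemma \ref{l_V} and Proposition \ref{p_cube} (iii),
\begin{align*}
\|f_n\circ x_r-v_{\nph^n}\|_V
&\leq\max_i\|\lambda v_{\zeta^i}v_{\psi^i}-1\|_V+\Big\|\frac1{d_n}\sum_i e(y_i/B_n)-1\Big\|_V\\
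&\leq 0.9+4\pi\eps_n+\delta_n\leq 0.92.
\end{align*}
By the choice of the list $(\nph^n)$ and Lemma \ref{l_V} (ii), for every finitely supported $\nph$ there is $n\geq N$ with $\|f_n\circ x_r-v_{\nph}\|_V\leq 0.93$.

Now write $g = \sum a_jv_{\theta^j}$, with $\theta^j$ finitely supported and $\sum|a_j|\leq 1.01\|g\|_V$, and approximate each $v_{\theta^j}$ in this way. We obtain a function $f'$ with spectrum in $\Lambda_N$ such that
$$\|f'\|_A\leq 1.01\|g\|_V \qquad\text{and}\qquad \|g-f'\circ x_r\|_V\leq 0.95\|g\|_V.$$
Repeat the argument for $g-f'\circ x_r$, and so on. The sum $f$ of the resulting series satisfies $f\circ x_r = g$ and $\|f\|_A\leq(1.01/0.05)\|g\|_V$.
\end{proof}

\subsection{Construction of a pseudo-measure}

Call an integer $t$ \emph{neutral at stage $n$} if it is not detected at stage $n$ and the multiple of $Q_n$ nearest to $t$ is divisible by $q_n$. Every $t$ is neutral at all sufficiently late stages. Indeed, once $T_{n-1}\geq|t|$ and $Q_n>2|t|$, condition (S3) gives $|tc_k|\leq\eps_n<\kappa_n$ for all $k\in C_n$, and the nearest multiple of $Q_n$ is zero. On the other hand, $t_{n,i}$ is not neutral at stage $n$.

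\begin{theorem}\label{th_pm}
There exists $S\in\PM(E(r))$ such that $\langle S,1\rangle = 1$ and
$$|\langle S,e_t\rangle|\leq 2^{-n} \quad\text{whenever $t$ is not neutral at stage $n$.}$$
\end{theorem}

\begin{proof}
Let $P = \bigcup_nP_n$. For $N\geq 0$, let $\mu_N$ be the product measure on $\Omega$ whose factors are $\sigma_n$ on the blocks $P_n$ with $n\leq N$, the unit mass at zero on the blocks $P_n$ with $n>N$, and the uniform probability measure on each coordinate outside $P$. Then $\|\mu_N\|\leq\Pi_N$, and $\mu_{N-1}$ is the image of $\mu_N$ under the map that sets the coordinates in $P_N$ equal to zero. For $g\in C^1(\bb{T})$, it follows from (S3), (S5) and \eqref{eq_const} that
$$\Big|\int g\circ x_r\,d(\mu_N-\mu_{N-1})\Big|\leq\Pi_N\|g'\|_{\infty}\sum_{k\in P_N}r_k\leq 2\Pi_N\eps_N\|g'\|_{\infty}\leq 2^{-N}\|g'\|_{\infty}.$$
The images of the measures $\mu_N$ under $x_r$ therefore converge to a distribution $S$ supported by $E(r)$. We have $\langle S,1\rangle = 1$ and
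\begin{equation}\label{eq_prod}
|\langle S,e_t\rangle| = \prod_{n=1}^{\infty}|G_n(t)|\prod_{k\notin P}|\cos\pi tr_k|, \qquad
G_n(t) = \int e\Big(t\sum_{k\in P_n}\omega_kr_k\Big)d\sigma_n.
\end{equation}

Suppose that $t$ is neutral at every stage $l>n$. For such $l$, condition (S4) shows that $t$ lies within $Q_l\eps_l/(4W_l)$ of a multiple of $q_l$. By \eqref{eq_w}, $\sum_k\tn{tw^l_k}\leq\eps_l$, and so
\begin{equation}\label{eq_late}
\sum_{l>n}\sum_k\tn{tw^l_k}\leq\eps_n.
\end{equation}
By (S1),
\begin{equation}\label{eq_rk}
r_k = b^{-k}+\eta^n_k+\sum_{l>n}w^l_k, \qquad k\in P_n\cup C_n\cup(C_n+1).
\end{equation}
We distinguish two cases.

\smallskip

\noindent{\it Case 1: $t$ is not detected at stage $n$.}
Write $t = Q_nj+t'$, where $j\in\bb{Z}$ and $|t'|\leq Q_n\eps_n/(4W_n)$. Let $\xi = (jB_n^{-i})_{i=1}^{d_n}$, so that $Q_njw^n_k = \xi\cdot u_k$ for $k\in P_n$. By (S4), \eqref{eq_w}, \eqref{eq_late} and \eqref{eq_rk},
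$$\sum_{k\in P_n}\tn{tr_k-\xi\cdot u_k}\leq 3\eps_n.$$
Thus, with $y = \sum_{k\in P_n}\omega_ku_k$,
$$\Big|G_n(t)-\int e(\xi\cdot y)d\sigma_n\Big|\leq 6\pi\eps_nW_n\leq\delta_n.$$
If $t$ is neutral at stage $n$, then $B_n^{d_n}$ divides $j$ and the integral equals $1$. In this case
\begin{equation}\label{eq_neu}
|G_n(t)|\leq 1+\delta_n.
\end{equation}
Otherwise, let $i\leq d_n$ be the least index for which $B_n^i$ does not divide $j$. Then $\tn{\xi_i}\geq 1/B_n$, and Proposition \ref{p_cube} (ii) gives
\begin{equation}\label{eq_act}
|G_n(t)|\leq 2\delta_n.
\end{equation}

\smallskip

\noindent{\it Case 2: $t$ is detected at stage $n$.}
For $k\in C_n$ we have $\eta^n_{k+1} = 0$, so \eqref{eq_rk} yields
$$r_k-br_{k+1} = c_k+\sum_{l>n}(w^l_k-bw^l_{k+1}).$$
If $\tn{tc_k}\geq\kappa_n$ then, by \eqref{eq_late},
$$\tn{tr_k}+b\tn{tr_{k+1}}\geq\kappa_n-b\eps_n\geq\kappa_n/2.$$
Hence one of $\tn{tr_k}$ and $\tn{tr_{k+1}}$ is at least $\kappa_n/(4b)$. This happens for at least $R_n$ pairs $\{k,k+1\}$, which are mutually disjoint and lie outside $P$. By \eqref{eq_const},
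\begin{equation}\label{eq_det}
|G_n(t)|\prod_{k\notin P}|\cos\pi tr_k|\leq W_n\cdot\frac{\delta_n}{W_n} = \delta_n.
\end{equation}

\smallskip

Now let $t$ be any integer. If $t$ is neutral at all stages, then \eqref{eq_prod} and \eqref{eq_neu} give $|\langle S,e_t\rangle|\leq\prod_n(1+\delta_n)\leq 2$. If not, let $N$ be the last stage at which $t$ is not neutral. We use the bound $|G_n(t)|\leq W_n$ for $n<N$, one of \eqref{eq_act} and \eqref{eq_det} for $n = N$, and \eqref{eq_neu} for $n>N$. This gives
$$|\langle S,e_t\rangle|\leq\Pi_{N-1}\cdot 2\delta_N\cdot 2\leq 2^{-N}.$$
Thus $S$ is a pseudo-measure with the stated properties.
\end{proof}

\begin{corollary}\label{c_scheme}
For every scheme, $E(r)$ is a $U_1$-set that fails spectral synthesis.
\end{corollary}

\begin{proof}
By Theorem \ref{th_res}, there are functions $g_N$ with spectrum in $\Lambda_N$ such that $\|g_N\|_A\leq 21$ and $g_N = 1$ on $E(r)$. By Theorem \ref{th_pm}, $|\langle S,g_N\rangle|\leq 21\cdot 2^{-N}$. Hence $1-g_5\in I(E(r))$ and $\langle S,1-g_5\rangle\neq 0$, so that $S\notin\NN(E(r))$.

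If $S'\in\NN(E(r))\cap\PF$ and $s\in\bb{Z}$, then
$$|\langle S',e_s\rangle| = |\langle S',e_sg_N\rangle|\leq 21\sup_{t\in\Lambda_N}|\langle S',e_{s+t}\rangle|.$$
The right hand side tends to zero as $N\to\infty$, and so $S' = 0$.
\end{proof}

\section{Failure of synthesis}\label{s_fail}

\subsection{Failure of spectral synthesis}

\begin{theorem}\label{th_syn}
Let $b\geq 4$ be an integer and let $(\tau_k)_{k\in\bb{N}}$ be any sequence of positive numbers. There exists a symmetric set $E(r)$ that fails spectral synthesis and satisfies $|r_k-b^{-k}|\leq\tau_k$ for all $k$.
\end{theorem}

\begin{proof}
We may assume that $\tau_k\leq b^{-k}/4$. Take $\kappa_n = 1/4$ for all $n$. By Corollary \ref{c_scheme}, it suffices to construct a scheme with
\begin{equation}\label{eq_tau}
|\eta^n_k|\leq 2^{-n}\tau_k, \qquad k,n\in\bb{N}.
\end{equation}

Suppose that the stages before $n$ have been defined. Choose a power $B_n$ of $b$ so large that Proposition \ref{p_cube} applies and the conditions on $B_n$ in (S2) hold. Let $L$ be the number of vectors that the proposition provides, and fix $J\in\bb{N}$ with
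$$2^{-J}\leq\eps_nb^{-L}/(4W_n).$$
Let $C_n$ consist of $2R_n(J+1)$ even integers, larger than $n$ and than all elements of the sets $P_l$ and $C_l+1$, $l<n$. Let $P_n = \{p-L+1,\dots,p\}$, where $p>L+1+\max C_n$. Let $Q_n$ be a power of $b$ divisible by $b^p$ and, if $n>1$, by $q_{n-1}$. Define $(c_k)_{k\in C_n}$ by assigning each of the numbers
$$2^jb^{-p} \quad\text{and}\quad 2^j/Q_n, \qquad 0\leq j\leq J,$$
to $R_n$ indices.

The set $C_n$ does not depend on $p$ or $Q_n$, and $0<c_k\leq 2^Jb^{-p}$. The sequence $w^n$ is supported by $\{1,\dots,p\}$ and satisfies \eqref{eq_w}. Choosing first $p$ and then $Q_n$ sufficiently large, we therefore obtain (S3) and \eqref{eq_tau}, and hence (S5). Conditions (S1) and (S2) hold by construction.

It remains to check (S4). If $\tn{2^j\theta}<1/4$ for $0\leq j\leq J$, then $\tn{2^J\theta} = 2^J\tn{\theta}$ and so $\tn{\theta}\leq 2^{-J}$. If $t$ is not detected at stage $n$, this applies to $\theta = t/Q_n$ and to $\theta = tb^{-p}$. Thus $\tn{t/Q_n}\leq\eps_n/(4W_n)$ and
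$$\sum_{k\in P_n}\tn{tb^{-k}}\leq b^L\tn{tb^{-p}}\leq\eps_n.$$
\end{proof}

\subsection{Failure of reduced spectral synthesis}

The analogue of Theorem \ref{th_syn} for reduced spectral synthesis is false, as the next proposition shows.

\begin{proposition}\label{p_stable}
Let $b\geq 4$ be an integer, $M_k = (100k)^k$ and $\tau_k = 2^{-k}b^{-k-M_k}/100$. If $|r_k-b^{-k}|\leq\tau_k$ for all $k$, then $E(r)$ is a set of uniqueness, and hence of reduced spectral synthesis.
\end{proposition}

\begin{proof}
Let $\eta_k = r_k-b^{-k}$ and fix $n\in\bb{N}$. By the pigeonhole principle, there are integers $n\leq m<m'\leq n+M_n$ such that $t = b^{m'}-b^m$ satisfies $\tn{t\eta_k}\leq 1/(100n)$ for $k\leq n$. For $k>n$ we have $|t\eta_k|\leq 2^{-k}/100$. Modulo $1$, both $b^mE_b$ and $b^{m'}E_b$ lie in $[0,1/3]$. Hence $\tn{tx}\leq 1/3+0.02$ for all $x\in E(r)$. As $t\geq b^n$ and $n$ is arbitrary, Rajchman's theorem applies.
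\end{proof}

To make $S$ a pseudo-function, we need the numbers $c_k$ to detect long ranges of frequencies, using few indices. The argument for the next lemma goes back to R. Kershner's work \cite{kershner} on Cantor measures with a rational ratio.

\begin{lemma}\label{l_check}
Let $a\geq 2$ be an integer and let $\kappa = 1/(4a+6)$. Set $z_0 = 1$ and $z_{j+1} = \lceil(a+\frac12)z_j\rceil$. For every $R\in\bb{N}$ there exists $K = K(a,R)\geq 1$ such that, whenever $m\geq 0$, $\theta\in\bb{R}$ and $z_m\tn{\theta}\geq K$, we have $\tn{z_j\theta}\geq\kappa$ for at least $R$ indices $j\leq m$.
\end{lemma}

\begin{proof}
We may assume that $0<|\theta|\leq 1/2$. Let $n_j$ be an integer nearest to $z_j\theta$, and call $j$ \emph{good} if $\tn{z_j\theta}<\kappa$. Note that $2z_{j+1}-(2a+1)z_j\in\{0,1\}$. If $j$ and $j+1$ are good, then
$$|2n_{j+1}-(2a+1)n_j|<|\theta|+(2a+3)\kappa\leq 1,$$
and so $2n_{j+1} = (2a+1)n_j$. Consequently, if $j,j+1,\dots,j+l$ are all good then $2^l$ divides $n_j$.

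Let $j_0$ be the least index with $z_{j_0}|\theta|\geq 1$. Since $z_{j+1}\leq(a+1)z_j$, we have
$$1\leq z_{j_0+s}|\theta|<(a+1)^{s+1}, \qquad s\geq 0,$$
and hence $1\leq|n_{j_0+s}|\leq 2^{a(s+1)}$. Define $s_0 = 0$ and $s_{p+1} = s_p+a(s_p+1)+2$. By the previous paragraph, each of the intervals $[j_0+s_p,j_0+s_{p+1})$ contains an index that is not good. Let $K = (a+1)^{s_R+1}$. If $z_m|\theta|\geq K$ then $m>j_0+s_R$, and the claim follows.
\end{proof}

\begin{theorem}\label{th_red}
Let $b\geq 4$ and $\gamma_0\geq 4b$ be integers. There exists a symmetric set $E(r)$ such that:
\begin{itemize}
\item[(i)] $|r_k-b^{-k}|\leq\gamma_0^{-k}$ for all $k$, and $r_k-b^{-k} = O(\gamma^{-k})$ for every $\gamma>1$;
\item[(ii)] $E(r)$ is both a set of multiplicity and a $U_1$-set.
\end{itemize}
In particular, $E(r)$ fails reduced spectral synthesis.
\end{theorem}

\begin{proof}
Let $a_n = n\gamma_0^3$ and $\kappa_n = 1/(4a_n+6)$, and fix the constants of Subsection \ref{ss_def}. Let $K_n = K(a_n,R_n)$ be given by Lemma \ref{l_check}, and let $H_n = 2(a_n+1)K_n$. All these numbers are determined before the scheme is constructed. We may therefore require that
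\begin{equation}\label{eq_B}
B_{n-1}\geq H_n\max\{4/\eps_n,\ a_n\gamma_0^5\}, \qquad n\in\bb{N}.
\end{equation}
To start the construction, let $Q_0 = 1$ and let $q_0 = B_0$ be a power of $b$ satisfying \eqref{eq_B}.

Suppose that the stages before $n$ have been defined. Choose $B_n$ so large that Proposition \ref{p_cube} applies and the conditions on $B_n$ in (S2) and \eqref{eq_B} hold. Let $P_n$ consist of the required number of multiples of $3$, larger than $n$ and than all elements of the earlier sets $P_l$, and so large that
\begin{equation}\label{eq_P}
q_{n-1}\sum_{k\in P_n}b^{-k}\leq\eps_n.
\end{equation}
Next choose a power $Q_n$ of $b$ so large that
\begin{equation}\label{eq_Q}
Q_n\geq 8W_nq_{n-1}/\eps_n \qquad\text{and}\qquad |w^n_k|\leq 2^{-n-1}(k\gamma_0)^{-k}\ \text{ for all } k.
\end{equation}
This is possible by \eqref{eq_w}, because the support of $w^n$ lies in a finite set that does not depend on $Q_n$.

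Let $(z_j)$ be the sequence of Lemma \ref{l_check} for $a = a_n$, and let $m$ be the least index with $z_m\geq 2K_nQ_n/q_{n-1}$. Then $m\geq 1$ and
\begin{equation}\label{eq_top}
z_m/Q_n\leq H_n/q_{n-1}.
\end{equation}
Let $C_n$ consist of the first $m+1$ integers in the progression $4,7,10,\dots$ that have not been used at earlier stages. Assign to them, in this order, the values
$$z_m/Q_n,\quad z_{m-1}/Q_n,\quad\dots,\quad z_0/Q_n.$$

Conditions (S1) and (S2) are clear. The first part of (S3) follows from \eqref{eq_P}. By \eqref{eq_w}, \eqref{eq_top}, \eqref{eq_Q} and \eqref{eq_B},
$$T_{n-1}\|\eta^n\|_1\leq\frac{4W_nq_{n-1}}{Q_n}+\frac{2H_n}{B_{n-1}}\leq\eps_n,$$
which is the second part. If $t$ is not detected at stage $n$, then Lemma \ref{l_check} gives $z_m\tn{t/Q_n}<K_n$, whence
\begin{equation}\label{eq_dist}
{\rm dist}(t,Q_n\bb{Z})<q_{n-1}/2.
\end{equation}
Since $Q_nb^{-k}$ is an integer for $k\in P_n$, provided $Q_n$ was taken to be at least $b^{\max P_n}$, as we may assume, (S4) follows from \eqref{eq_dist}, \eqref{eq_P} and \eqref{eq_Q}.

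We now check (i), which implies (S5). The last value assigned at stage $n-1\geq 1$ is $1/Q_{n-1}$. By \eqref{eq_top} and \eqref{eq_B}, the first value assigned at stage $n$ is at most $1/(a_n\gamma_0^5Q_{n-1})$. Within stage $n$, consecutive values have ratio at least $a_n$. Thus $c_4\leq\gamma_0^{-5}$, and $c_k/c_{k+3}\geq a_n$ whenever $k\geq 4$ and $k+3\in C_n$. Since $a_n\geq\gamma_0^3$ and $a_n\to\infty$, we get $c_k\leq\gamma_0^{-k-1}$ and $c_k = O(\gamma^{-k})$ for every $\gamma>1$. By \eqref{eq_Q}, $\sum_n|w^n_k|\leq\frac12(k\gamma_0)^{-k}$. This proves (i).

We have constructed a scheme, so $E(r)$ is a $U_1$-set by Corollary \ref{c_scheme}. Let $S$ be the pseudo-measure of Theorem \ref{th_pm}. If $t$ is neutral at stage $n$ then, by \eqref{eq_dist}, its distance from $q_n\bb{Z}$ is less than $q_{n-1}/2$. Hence no $t$ with $q_{n-1}/2\leq|t|\leq q_n/2$ is neutral at stage $n$, and
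$$|\langle S,e_t\rangle|\leq 2^{-n}, \qquad q_{n-1}/2\leq|t|\leq q_n/2.$$
Thus $S$ is a non-zero pseudo-function supported by $E(r)$.
\end{proof}

\section{Applications to smooth maps and operator synthesis}\label{s_app}

We first record two properties of the sets just constructed.

\begin{corollary}
Let $E$ be a symmetric set as in Theorem \ref{th_red}.

(i) Although $E$ is a set of multiplicity, it supports no non-zero measure whose Fourier coefficients vanish at infinity.

(ii) For every $p\in\bb{N}$, there exist $f_1,\dots,f_p\in I(E)$ with $f_1\cdots f_p\notin J(E)$.
\end{corollary}

\begin{proof}
Measures on $E$ belong to $\NN(E)$, which gives (i). For (ii), let $S$ be a non-zero pseudo-function supported by $E$. As $E$ is a $U_1$-set, there is $f_1\in I(E)$ with $f_1S\neq 0$. Since $f_1S$ is again a pseudo-function, we can continue and obtain $f_1\cdots f_pS\neq 0$. On the other hand, $fS = 0$ for all $f\in J(E)$.
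\end{proof}

The set $E_b$ satisfies spectral synthesis and is a set of uniqueness. Both properties can be lost under a small smooth change of variable that keeps the set symmetric.

\begin{corollary}
Let $b\geq 4$ be an integer. Every neighbourhood of the identity in the $C^{\infty}$ topology contains diffeomorphisms $\Phi_1$ and $\Phi_2$ of $\bb{T}$ such that $\Phi_1(E_b)$ is a symmetric set of uniqueness that fails spectral synthesis, and $\Phi_2(E_b)$ is a symmetric set that fails reduced spectral synthesis.
\end{corollary}

\begin{proof}
Fix $\chi\in C^{\infty}(\bb{T})$ that equals $0$ on $[0,\frac1{b(b-1)}]$ and $1$ on $[\frac1b,\frac1{b-1}]$. If $x = \sum\omega_jb^{-j}$ then $\chi(b^{k-1}x) = \omega_k$. Hence the map
$$\Phi(x) = x+\sum_k(r_k-b^{-k})\chi(b^{k-1}x)$$
sends $E_b$ onto $E(r)$. If $r$ satisfies condition (i) of Theorem \ref{th_red}, then $\Phi$ is smooth. For each $m$, the $C^m$ norm of $\Phi(x)-x$ tends to zero as $\gamma_0\to\infty$, so $\Phi$ is a diffeomorphism for large $\gamma_0$. Now apply Theorem \ref{th_red} to obtain $\Phi_2$. To obtain $\Phi_1$, apply Theorem \ref{th_syn} with $(\tau_k)$ small enough for condition (i) and Proposition \ref{p_stable} to hold.
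\end{proof}

For a closed set $E\subseteq\bb{T}$, let $E^* = \{(s,t) : t-s\in E\}$. Among the weak* closed $L^{\infty}(\bb{T})$-bimodules of operators on $L^2(\bb{T})$ with support $E^*$, there is a smallest and a largest one. The set $E^*$ satisfies \emph{operator synthesis} if these coincide, and \emph{compact operator synthesis} if they contain the same compact operators. By J. Froelich's theorem \cite{froelich}, the first property is equivalent to spectral synthesis of $E$. By \cite[Theorem 5.1]{stt}, the second is equivalent to reduced spectral synthesis of $E$. Theorems \ref{th_syn} and \ref{th_red} and Proposition \ref{p_stable} therefore have the following consequence.

\begin{corollary}
There exist symmetric sets $E$ and $F$ such that $E^*$ satisfies compact operator synthesis but not operator synthesis, while $F^*$ fails compact operator synthesis.
\end{corollary}

\begin{remark}\rm
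Two cases are not covered by our results. The first is that of perturbations of the ternary set. For $b = 3$, the function $v_{\zeta}$ takes both values $1$ and $-1$, so Lemma \ref{l_V} (iii) fails. The second is that of the sets of constant ratio, $r_k = \theta^{-k}$, where $\theta>2$ is not a Pisot number. These carry probability measures whose Fourier coefficients vanish at infinity \cite{ks}. They are thus not $U_1$-sets, and do not arise from a scheme. We do not know whether they all satisfy spectral synthesis.
\end{remark}

\end{document}
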